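\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gc}{\overline{G}}
\newcommand{\wc}{\overline{w}}
\newcommand{\one}{e_{[n]}}
\newcommand{\eps}{\varepsilon}

\title[Largest eigenvalues and complements]{Largest Laplacian eigenvalues of a graph and its complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the conjecture of Barrett, Evans, Hall and Kempton on the Laplacian spread of weighted graphs, and describe the extremal graphs through their modules. We then show that a conjecture of Chen, Guo, Li and Wang on the $k$-th largest Laplacian eigenvalue is true for $k\leq c\sqrt n$ and false for $2\sqrt n\leq k\leq n/2-1$.
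\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

Let $G=G([n],w)$ be a \emph{weighted graph}, so that every pair $e=\{i,j\}$ of distinct elements of $[n]=\{1,\dots,n\}$ carries a weight $w_e=w_{ij}\in[0,1]$. It is \emph{simple} if all weights are $0$ or $1$. The \emph{complement} $\Gc$ has weights $\wc_e=1-w_e$. The \emph{Laplacian matrix} $L=L(G)$ has entries:
$$(L)_{ij}:=\begin{cases}\sum_{\ell\neq i}w_{i\ell}&\text{if $i=j$,}\\ -w_{ij}&\text{otherwise.}\end{cases}$$
Its eigenvalues are $0=\lambda_1\leq\dots\leq\lambda_n$, and $\mu_k:=\lambda_{n+1-k}$ is the $k$-th largest. For $1\leq k<n$ we write:
$$x_k:=\lambda_{k+1}(G)=n-\mu_k(\Gc),\qquad y_k:=\lambda_{k+1}(\Gc)=n-\mu_k(G).$$

The largest eigenvalues of a graph and of its complement cannot both be close to $n$. The \emph{Laplacian spread conjecture} of \cite{zsh} and \cite{yl} made this precise by asserting that $x_1+y_1\geq1$ for simple graphs. It was proved by \cite{ek}, extended to weighted graphs by \cite{bcehk}, and proved again by \cite{lj}. For other recent work on complementary graphs see \cite{cgw} and \cite{fixed}.

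This article deals with two conjectures that go further. First, \citet[Section 4]{behk} conjectured that every weighted graph satisfies:
\begin{equation}\label{eq:behk}
x_1+y_1-\frac{2x_1y_1}{n}\geq1.
\end{equation}
(Their paper also has conjectures about simple graphs, which we do not consider.) Second, \cite{cglw} conjectured that every simple graph satisfies:
\begin{equation}\label{eq:cglw}
\mu_k(G)\,\mu_k(\Gc)\leq n(n-k)\qquad\text{for $k\leq 3n/4$,}
\end{equation}
with equality only when $G$ or $\Gc$ is the join of $K_k$ with a graph having at least $k+1$ components. They proved the inequality for $n/2\leq k\leq 3n/4$, and for $k=1$, where it had been proposed by \cite{at}. To our knowledge, \eqref{eq:behk} was open, and so was \eqref{eq:cglw} for $2\leq k<n/2$.

Our argument resembles that of \cite{iriarte}, who treats an eigenvector of the largest eigenvalue as a function on the vertices. He expands the action of $L$ across an edge into one term for each third vertex. In a transitively oriented graph these terms all have the same sign, and when they vanish the fibers of the eigenvector yield \emph{modules}. Our expansion involves two eigenvectors at once, one for $\mu_1(G)$ and one for $\mu_1(\Gc)$. Transitivity and the invariant cone it provides are not available here. The sign of the term of a triple comes instead from the fact that every two-colored triangle has two sides of the same color, counted as in \cite{goodman}. This proves \eqref{eq:behk} in a few lines, and the fibers again reveal the modules of the extremal graphs. Splitting the spectrum along such modules then leads to both the extremal graphs and the counterexamples for \eqref{eq:cglw}.

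Section~\ref{sec:bd} collects definitions and background. Section~\ref{sec:one} is a stepwise proof of Theorem~\ref{thm:one}, which establishes \eqref{eq:behk}, finds its equality cases, and determines all possible pairs $(x_1,y_1)$. In Section~\ref{sec:k} we prove the analogue of \eqref{eq:behk} for $(x_k,y_k)$ when $G$ is simple and $k\leq c\sqrt n$. This gives \eqref{eq:cglw}, with its equality case, in that range. Section~\ref{sec:counter} shows that \eqref{eq:cglw} fails for $2\sqrt n\leq k\leq n/2-1$, so the order $\sqrt n$ is best possible.

\section{Background and definitions.}\label{sec:bd}

\subsection{Modules.}

The \emph{components} of a weighted graph are those of the graph formed by its pairs of positive weight. A vertex is \emph{dominating} if all pairs containing it have weight $1$.

\begin{defn}
A set $W\subseteq[n]$ is a \emph{module} of $G$ if $w_{i\ell}=w_{j\ell}$ for all $i,j\in W$ and $\ell\notin W$. It is \emph{proper} if $W\neq[n]$.
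\end{defn}

A graph and its complement have the same modules.

\begin{lem}\label{lem:mod}
Let $G$ be a simple graph such that $G$ and $\Gc$ are connected.
\begin{itemize}
\item[{\bf 1.}] \emph{\citep{gallai}} The maximal proper modules of $G$ partition $[n]$.
\item[{\bf 2.}] \emph{\citep[Proposition 3.10]{iriarte}} Every eigenvector of $\mu_1(G)$ is constant on every proper module.
\end{itemize}
\end{lem}

Our extremal graphs are of two kinds, each built around one large module.

\begin{defn}\label{defn:frame}
We call $G$ a \emph{$k$-fan} if it has $k$ dominating vertices whose deletion leaves at least $k+1$ components. For $r\in[0,k]$, we call $G$ a \emph{$(k,r)$-frame} if $[n]$ is a disjoint union $A\cup B\cup W$, with $|A|=|B|=k$, such that:
\begin{itemize}
\item[a.] All pairs inside $A$, and all pairs between $A$ and $W$, have weight $0$.
\item[b.] All pairs inside $B$, and all pairs between $B$ and $W$, have weight $1$.
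\item[c.] Each vertex of $A$ has total weight $r$ to $B$, and each vertex of $B$ has total weight $r$ to $A$.
\end{itemize}
\end{defn}

The weights inside the module $W$ are arbitrary. The complement of a $(k,r)$-frame is a $(k,k-r)$-frame, and a $(k,k)$-frame with $W\neq\emptyset$ is a $k$-fan.

\subsection{Linear algebra.}

We write $\one$ for the all-ones vector, $f_S$ for the restriction of $f\in\R^{[n]}$ to $S$, and $f(S):=\sum_{i\in S}f_i$. A \emph{fiber} of a map on $[n]$ is a non-empty preimage of a point. For $s>0$ and real $a,b$ we have:
\begin{equation}\label{eq:ab}
\frac{s}{1+s}\,a^2-sb^2\leq(a-b)^2\leq(1+s)a^2+\Big(1+\frac1s\Big)b^2.
\end{equation}
Put $\Phi(x,y):=x+y-2xy/n$, so that $(n-2x)(n-2y)=n(n-2\Phi(x,y))$. For $k<n/2$ it follows that:
\begin{equation}\label{eq:small}
\text{if $x,y\geq0$, $x+y\leq n$ and $\Phi(x,y)\leq k$, then $x,y\leq k$.}
\end{equation}
Indeed, $n-2x$ and $n-2y$ have a non-negative sum and a product of at least $n(n-2k)>0$, and neither exceeds $n$.

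\subsection{Spectra of fans and frames.}

The quadratic form of $L(G)$ is $Q_G(f)=\sum_{i<j}w_{ij}(f_i-f_j)^2$. On $\one^\perp$ we have $L(G)+L(\Gc)=nI$, so $x_k+y_k\leq n$ for $k\leq n/2$. We use the Courant--Fischer theorem freely; see \cite{bh}.

\begin{lem}\label{lem:spec}
Let $G$ be a weighted graph and $n\geq3k$.
\begin{itemize}
\item[{\bf 1.}] If $G$ has $k$ dominating vertices, then $y_k=0$ and $x_k\geq k$. In this case $x_k=k$ if and only if $G$ is a $k$-fan.
\item[{\bf 2.}] If $G$ is a $(k,r)$-frame, then $x_k(n-y_k)=nr$ and $y_k(n-x_k)=n(k-r)$. In particular, $\Phi(x_k,y_k)=k$.
\end{itemize}
\end{lem}
\begin{proof}
{\bf 1.} Let $B$ consist of $k$ dominating vertices. The vectors of $\one^\perp$ that are constant off $B$ have eigenvalue $n$, so $y_k=0$. On the vectors of $\one^\perp$ that vanish on $B$, the matrix $L$ acts as $kI+L(G-B)$. Hence $x_k=k+\lambda_{k+1}(G-B)$.

{\bf 2.} Let $m=|W|=n-2k\geq k$. The vectors constant on each of $A,B,W$ form an invariant subspace, on which $L$ acts as:
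$$\begin{pmatrix}r&-r&0\\-r&r+m&-m\\0&-k&k\end{pmatrix}.$$
Call its eigenvalues $0\leq x\leq n-y$. The principal minors of order two add up to $x(n-y)=nr$, and the same computation in $\Gc$ gives $y(n-x)=n(k-r)$. Thus $\Phi(x,y)=k$. By \eqref{eq:small}, $x,y\leq k$, and therefore $r\leq x\leq k$.

The orthogonal complement of this subspace is given by $f(A)=f(B)=f(W)=0$. Inside it, the vectors supported on $A$ form a subspace of dimension $k-1$ on which $Q_G(f)=r\|f\|^2$. The vectors vanishing on $A$ form a subspace of codimension $k-1$ on which $Q_G(f)\geq m\|f_B\|^2+k\|f_W\|^2\geq k\|f\|^2$. So the orthogonal complement contributes $k-1$ eigenvalues that are at most $r$, and all its other eigenvalues are at least $k$. Hence $x_k=x$, and by symmetry $y_k=y$.
\end{proof}

\section{Largest eigenvalue of a weighted graph and its complement.}\label{sec:one}

This section is devoted to the following result.

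\begin{thm}\label{thm:one}
Let $G$ be a weighted graph on $n\geq3$ vertices.
\begin{itemize}
\item[{\bf i.}] $\Phi(x_1,y_1)\geq1$.
\item[{\bf ii.}] Equality holds if and only if one of the following occurs:
\begin{itemize}
\item[{\bf 1.}] $G$ is a $(1,r)$-frame for some $r\in[0,1]$.
\item[{\bf 2.}] $G$ or $\Gc$ is a $1$-fan.
\item[{\bf 3.}] $G$ is the simple path on four vertices.
\end{itemize}
\item[{\bf iii.}] As $G$ varies, $(x_1,y_1)$ takes exactly the values $(x,y)$ with $x,y\geq0$, $x+y\leq n$ and $\Phi(x,y)\geq1$.
\item[{\bf iv.}] If $G$ is simple, $G$ and $\Gc$ are connected, and every maximal proper module has at least $m$ vertices, then $\Phi(x_1,y_1)\geq m$.
\end{itemize}
\end{thm}

\begin{rem}[to Theorem~\ref{thm:one}]
For $n=2$, inequality \eqref{eq:behk} is immediate from $x_1+y_1=2$. Part {\bf i} also gives a short proof of the spread theorem and of the case $k=1$ of \eqref{eq:cglw}.
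\end{rem}

The following notation is kept throughout the section. Let $u,v\in\one^\perp$ be orthonormal eigenvectors of $L$ with eigenvalues $x_1$ and $n-y_1$. They are eigenvectors of $\mu_1(\Gc)$ and $\mu_1(G)$, respectively. Place vertex $i$ at the point $z_i=(u_i,v_i)^T$ of the plane. For a pair $e=\{i,j\}$ let $z_e=z_i-z_j$, whose sign will not matter, and put:
$$[e,e']:=\det(z_e,z_{e'})^2.$$
The three pairs contained in a triple $t$ of vertices are its \emph{sides}. Any two of them give the same value of $[e,e']$, which we denote by $[t]$. Let $w_t$ and $\wc_t$ be the products of the three weights of the sides in $G$ and in $\Gc$.

\begin{prop}\label{prop:id}
We have:
\begin{equation}\label{eq:id}
n\,\Phi(x_1,y_1)=n+2\sum_t(w_t+\wc_t)\,[t]+\sum_{e\cap e'=\emptyset}(w_ew_{e'}+\wc_e\wc_{e'})\,[e,e'],
\end{equation}
where the last sum is over unordered pairs $\{e,e'\}$.
\end{prop}
\begin{proof}
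By the choice of $u$ and $v$:
$$\sum_ew_e\,z_ez_e^T=\begin{pmatrix}x_1&0\\0&n-y_1\end{pmatrix},\qquad\sum_e\wc_e\,z_ez_e^T=\begin{pmatrix}n-x_1&0\\0&y_1\end{pmatrix}.$$
Expand both determinants by the Cauchy--Binet formula and add:
\begin{equation}\label{eq:cb}
n\,\Phi(x_1,y_1)=x_1(n-y_1)+y_1(n-x_1)=\sum_{\{e,e'\}}(w_ew_{e'}+\wc_e\wc_{e'})\,[e,e'].
\end{equation}
Two distinct pairs that meet are sides of exactly one triple. If the sides of $t$ have weights $a,b,c$, then with $\bar a=1-a$ and so on:
\begin{equation}\label{eq:good}
(ab+\bar a\bar b)+(bc+\bar b\bar c)+(ca+\bar c\bar a)=1+2(abc+\bar a\bar b\bar c).
\end{equation}
So $t$ contributes $(1+2w_t+2\wc_t)[t]$ to \eqref{eq:cb}. Finally, the numbers $[t]$ are the squared maximal minors of the $n\times3$ matrix with columns $\one,u,v$. Its Gram determinant is $n$, so $\sum_t[t]=n$ by Cauchy--Binet.
\end{proof}

\begin{cor}\label{cor:fib}
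If every fiber of $i\mapsto z_i$ has at least $m$ vertices, then $\Phi(x_1,y_1)\geq m$.
\end{cor}
\begin{proof}
Take three fibers $F_1,F_2,F_3$, and let $\Delta$ be the common value of $[t]$ over the triples that meet all three. Let $a$ and $b$ be the average weights between $F_1$ and $F_2$ and between $F_1$ and $F_3$. The terms of \eqref{eq:cb} in which $e$ joins $F_1$ to $F_2$ and $e'$ joins $F_1$ to $F_3$ add up to:
$$|F_1|^2|F_2||F_3|\,(ab+\bar a\bar b)\,\Delta.$$
By \eqref{eq:good}, this sum and its two cyclic images total at least $m|F_1||F_2||F_3|\Delta$. Summing over all sets of three fibers gives $n\Phi(x_1,y_1)\geq m\sum_t[t]=mn$.
\end{proof}

We turn to the case of equality. Call $e$ a \emph{segment} if $z_e\neq0$, and call $t$ a \emph{triangle} if $[t]\neq0$. Triangles exist because $\sum_t[t]=n$. By \eqref{eq:id}, $\Phi(x_1,y_1)=1$ holds if and only if:
\begin{itemize}
\item[(T)] Every triangle has a side of weight $0$ and a side of weight $1$.
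\item[(S)] Of any two vertex-disjoint, non-parallel segments, one has weight $0$ and the other has weight $1$.
\end{itemize}
Both conditions are unchanged by complementation.

\begin{lem}\label{lem:line}
If $\Phi(x_1,y_1)=1$ and $n\geq5$, then some line contains all vertices but one.
\end{lem}
\begin{proof}
Let $t$ be a triangle and $e$ a segment disjoint from $t$. At most one side of $t$ is parallel to $e$. By (S), $w_e\in\{0,1\}$ and the sides not parallel to $e$ have weight $1-w_e$. With (T), this gives:
\begin{itemize}
\item[($\star$)] Exactly one side of $t$ has weight $w_e$, it is parallel to $e$, and the other two sides have weight $1-w_e$.
\end{itemize}
We call this side the \emph{odd side} of $t$. It is determined by the weights of $t$ alone.

\emph{Step 1: $e$ lies on the line of the odd side.}

Write $t=\{p,q,r\}$ with odd side $qr$, and $e=ij$. We may assume that $w_{qr}=w_{ij}=1$ and $w_{pq}=w_{pr}=0$. Suppose that the parallel lines $ij$ and $qr$ are distinct, so that every triple in $\{i,j,q,r\}$ is a triangle.

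Apply ($\star$) to the triangle $ijq$ and the segment $pr$. After possibly exchanging $i$ and $j$, we get $iq\parallel pr$, $w_{iq}=0$ and $w_{jq}=1$. Then (T) for $qrj$ gives $w_{jr}=0$, so $jr$ is the odd side of $qrj$. Applying ($\star$) to $ijr$ and $pq$ gives $jr\parallel pq$. Now $z_i\neq z_p$, since $iq\parallel pr$ while $pq\nparallel pr$. So ($\star$) applies to $qrj$ and $pi$, and gives $pi\parallel jr\parallel pq$. Hence $i$ lies on the line $pq$, which contradicts $iq\parallel pr$.

\emph{Step 2: All vertices but one are collinear.}

Fix a triangle $t$. If the vertices outside $t$ are not all at one point, each belongs to a segment disjoint from $t$, and Step 1 finishes the proof. Otherwise they are all at a point $o$. Label $t=\{p,q,r\}$ so that the line $qr$ misses $o$. If $z_p=o$, then all vertices except $q$ lie on the line $pr$. If $z_p\neq o$, take $i\notin t$. As $n\geq5$, the vertices outside the triangle $iqr$ are not all at one point, and we are back in the first situation.
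\end{proof}

\begin{prop}\label{prop:eq}
If $\Phi(x_1,y_1)=1$, then $G$ is one of the graphs of Theorem~\ref{thm:one}.{\bf ii}.
\end{prop}
\begin{proof}
For $n=3$, condition (T) says that $G$ is a $(1,r)$-frame. For $n\geq4$, Lemma~\ref{lem:line} leaves two cases.

\emph{Case 1: $n=4$ and every triple is a triangle.}

The three perfect matchings cannot all consist of parallel segments. By (S), we can name the vertices so that $w_{bc}=1$ and $w_{ad}=0$. By (T) for $abc$, we may assume that $w_{ac}=0$. Applying (T) to $acd$, $bcd$ and $abd$ in turn gives $w_{cd}=1$, $w_{bd}=0$ and $w_{ab}=1$. So $G$ is a path.

\emph{Case 2: All vertices except $p$ lie on a line $\ell$.}

Call a vertex $i\neq p$ \emph{free} if some segment on $\ell$ avoids $i$. For free $i$, (S) shows that $w_{pi}\in\{0,1\}$ and that every segment on $\ell$ avoiding $i$ has weight $1-w_{pi}$.

Suppose that $w_{pi}=1$ and $w_{pi'}=0$ for free vertices $i,i'$. No segment on $\ell$ avoids both, so the remaining vertices on $\ell$ lie at one point. That point differs from $z_i$ and $z_{i'}$, because $i'$ and $i$ are free. For a vertex $j$ there, $w_{ij}=1$ and $w_{i'j}=0$. Then (T) gives $w_{pj}=0$ in the triangle $pij$ and $w_{pj}=1$ in the triangle $pi'j$, which is absurd. So, after passing to $\Gc$ if necessary, $w_{pi}=1$ for every free $i$.

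If every vertex on $\ell$ is free, then $p$ is dominating and every segment on $\ell$ has weight $0$. The fibers on $\ell$ are then modules with no weight between them, and $G$ is a $1$-fan. Otherwise, let $a$ be a vertex on $\ell$ that is not free. The other $n-2\geq2$ vertices on $\ell$ form a single fiber $W$, and all of them are free. Hence $w_{pj}=1$ and $w_{aj}=0$ for all $j\in W$, and $G$ is a $(1,w_{ap})$-frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We assemble the results above.
\begin{itemize}
\item[-] {\bf i} holds because both sums in \eqref{eq:id} are non-negative.
\item[-] In {\bf ii}, necessity is Proposition~\ref{prop:eq}. Sufficiency follows from Lemma~\ref{lem:spec}, and from $x_1=y_1=2-\sqrt2$ for the path.
\item[-] The conditions in {\bf iii} are necessary by {\bf i}. By Lemma~\ref{lem:spec}, as $r$ runs through $[0,1]$, the $(1,r)$-frames trace an arc of the curve $\Phi=1$ inside $[0,1]^2$, from $(0,1)$ to $(1,0)$. Within this square, $\Phi$ increases along rays from the origin. So a pair satisfying the conditions lies between a point of the arc and a point $(cn,(1-c)n)$ with $c\in[0,1]$. Replacing the weights $w_e$ of the cor\-re\-spond\-ing frame by $(1-s)w_e+sc$, for $s\in[0,1]$, moves $(x_1,y_1)$ linearly between these two points.
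\item[-] For {\bf iv}, apply Lemma~\ref{lem:mod} to $G$ and to $\Gc$. Every fiber of $i\mapsto z_i$ is a union of maximal proper modules, so Corollary~\ref{cor:fib} applies.\qedhere
\end{itemize}
\end{proof}

\section{The $k$-th largest eigenvalue.}\label{sec:k}

From now on all graphs are simple. Our goal is to show that fans and frames remain extremal for $k$ up to order $\sqrt n$.

\begin{thm}\label{thm:k}
Let $k\geq1$, and let $G$ be a simple graph on $n\geq10^{16}k^2$ vertices.
\begin{itemize}
\item[{\bf i.}] $\Phi(x_k,y_k)\geq k$.
\item[{\bf ii.}] Equality holds if and only if $G$ is a $(k,r)$-frame for some $r$, or one of $G,\Gc$ is a $k$-fan.
\item[{\bf iii.}] $\mu_k(G)\mu_k(\Gc)\leq n(n-k)$, with equality if and only if $G$ or $\Gc$ is a $k$-fan.
\end{itemize}
\end{thm}

We have not tried to optimize the constant. The first step is to find a well-connected part of $G$ or $\Gc$ that omits few vertices. This is a spectral counterpart of the highly connected monochromatic subgraphs of \cite{bg}. Case 1 below uses an identity of \cite{ek}.

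\begin{lem}\label{lem:core}
Let $T$ be a positive integer and $n\geq65T$. After possibly exchanging $G$ and $\Gc$, there is a set $Z$ of at most $44T$ vertices, each with at most $132T$ non-neighbors in $G$, such that $\lambda_2(\Gc-Z)\geq T/2$.
\end{lem}
\begin{proof}
\emph{Step 1: There is a set $Y$ with $|Y|\leq44T$ such that $\lambda_2(G-Y)\geq T$ or $\lambda_2(\Gc-Y)\geq T$.}

Repeatedly delete a vertex that has at most $10T$ neighbors, or at most $10T$ non-neighbors, in the current graph. Stop when no such vertex exists or after $4T$ deletions. Let $X$ be the set of remaining vertices.

\emph{Case 1: Fewer than $4T$ vertices were deleted.} All degrees in $G[X]$ and $\Gc[X]$ exceed $10T$. Suppose that both graphs have $\lambda_2<T$, and let $u,v$ be respective unit eigenvectors with sum zero. At a vertex of degree $d$, the eigenvalue equation and Cauchy--Schwarz give $(d-T)|u_i|\leq\sqrt d$. Hence $u_i^2\leq10/(81T)$ and $(u_i-u_j)^2\leq40/(81T)$, and likewise for $v$. Expanding the squares gives:
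$$\sum_{\{i,j\}\subseteq X}(u_i-u_j)^2(v_i-v_j)^2=1+2\langle u,v\rangle^2+|X|\sum_iu_i^2v_i^2\geq1.$$
But splitting this sum into edges and non-edges bounds it by $2T\cdot40/(81T)<1$. So $Y=[n]\setminus X$ works.

\emph{Case 2: Exactly $4T$ vertices were deleted.} By symmetry, we may assume that there is a set $S$ of $2T$ deleted vertices, each with at most $10T$ non-neighbors in $X$. Let $X'$ consist of the vertices of $X$ with at most $T/2$ non-neighbors in $S$. Then $|X\setminus X'|\leq40T$, so $|X'|\geq21T$. Let $f$ be a function on $S\cup X'$ with $f(X')=0$. Subtracting the non-edges from the complete bipartite graph between $S$ and $X'$, and using \eqref{eq:ab} with $s=1$, we obtain:
$$Q_{G[S\cup X']}(f)\geq(|X'|-20T)\|f_S\|^2+(2T-T)\|f_{X'}\|^2\geq T\|f\|^2.$$
These $f$ form a hyperplane, so $Y=[n]\setminus(S\cup X')$ works.

\emph{Step 2: The choice of $Z$.}

Assume that $\lambda_2(\Gc-Y)\geq T$, and now let $X=[n]\setminus Y$. Let $Z$ consist of the vertices of $Y$ with fewer than $88T$ non-neighbors in $X$. Each has at most $132T$ non-neighbors in all. Let $f$ be a function on $[n]\setminus Z$ with $f(X)=0$. Keeping a fraction $1/88$ of each term between $Y\setminus Z$ and $X$, and using \eqref{eq:ab} with $s=1$, gives:
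$$Q_{\Gc-Z}(f)\geq T\|f_X\|^2+\frac1{88}\sum_{i\in Y\setminus Z}\sum_{j\in X}\wc_{ij}\Big(\frac{f_i^2}2-f_j^2\Big)\geq\frac T2\|f\|^2.$$
Hence $\lambda_2(\Gc-Z)\geq T/2$.
\end{proof}

For the rest of the section let $n\geq10^{16}k^2$. Theorem~\ref{thm:k} is symmetric in $G$ and $\Gc$, so we may fix a set $Z$ as in Lemma~\ref{lem:core} with $T=16k$. Put:
$$R:=[n]\setminus Z,\qquad K:=2112k,\qquad\theta:=\frac1{1057},\qquad\eps:=\frac{10^4K^2}{n}<\frac{\theta}{100}.$$
Then $|Z|\leq K$, each vertex of $Z$ has at most $K$ non-neighbors, and $\lambda_2(\Gc[R])\geq8k$.

\begin{defn}\label{defn:scores}
Let $R_0$ be the set of vertices of $R$ with at least $n/3$ non-neighbors in $R$, and let $R_1=R\setminus R_0$.
\begin{itemize}
\item[a.] For $j\in R_0$, let $\pi_j$ be the number of neighbors of $j$ in $Z$. For $j\in R_1$, let $\pi_j=|Z|$.
\item[b.] For $i\in Z$, let $\sigma_i$ be the number of non-neighbors of $i$ in $R_0$, plus $\theta$ times the number of its non-neighbors in $R_1$.
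\end{itemize}
\end{defn}

Each vertex of $R_1$ has at least $n/3$ neighbors in $R$. Each $\pi_j$ is an integer, and each $\sigma_i$ is an integer multiple of $\theta$. These numbers bound the two quadratic forms from below, with an error much smaller than their spacing.

\begin{prop}\label{prop:forms}
If $f\in\R^{[n]}$ and $f(R)=0$, then:
\begin{align}
Q_G(f)&\geq\sum_{j\in R}(\pi_j-\eps)f_j^2+\frac n2\|f_Z\|^2+\frac12Q_{G[R]}(f),\label{eq:U}\\
Q_{\Gc}(f)&\geq\sum_{i\in Z}(\sigma_i-\eps)f_i^2+4k\|f_R\|^2+Q_{\Gc[Z]}(f).\label{eq:V}
\end{align}
\end{prop}
\begin{proof}
For $j\in R$, let $\beta_j$ be the number of its non-neighbors in $Z$. Then $\beta_j\leq K$ and $\sum_j\beta_j\leq K^2$. If $j$ has degree at least $n/3$ in a graph $H$ on $R$, then \eqref{eq:ab} with $s=1$ gives $\frac n6f_j^2\leq\sum_{\ell\sim_Hj}(f_j-f_\ell)^2+\|f_R\|^2$. So for any set $S$ of such vertices:
\begin{equation}\label{eq:stiff}
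\sum_{j\in S}\beta_jf_j^2\leq\frac6n\big(2K\,Q_H(f)+K^2\|f_R\|^2\big).
\end{equation}

\emph{Step 1: Proof of \eqref{eq:U}.}

The sum of $(f_i-f_j)^2$ over all $i\in Z$ and $j\in R$ equals $|R|\,\|f_Z\|^2+|Z|\,\|f_R\|^2$. Subtract the non-edges, using the upper bound in \eqref{eq:ab} with $s=n/(4K)$. Since $|R|-K-n/4\geq n/2$, the edges between $Z$ and $R$ contribute at least:
$$\frac n2\|f_Z\|^2+\sum_{j\in R}\Big(|Z|-\beta_j-\frac{4K^2}n\Big)f_j^2.$$
Add $Q_{G[R]}(f)$, and apply \eqref{eq:stiff} with $H=G[R]$ and $S=R_1$. As $12K/n\leq1/2$ and $10K^2/n\leq\eps$, we obtain \eqref{eq:U}.

\emph{Step 2: Proof of \eqref{eq:V}.}

Let $q=Q_{\Gc[R]}(f)$. Then $q\geq8k\|f_R\|^2$, so $K\|f_R\|^2\leq264q$. Together with \eqref{eq:stiff} for $H=\Gc[R]$ and $S=R_0$, this gives:
$$\sum_{j\in R_0}\beta_jf_j^2\leq\frac{1596K}{n}\,q,\qquad\sum_{j\in R_1}\beta_jf_j^2\leq264\,q.$$
Apply the lower bound in \eqref{eq:ab} to each non-edge between $i\in Z$ and $j\in R$. Take $s=n/(6384K)$ if $j\in R_0$, and $s=1/1056$ if $j\in R_1$. Each of the two classes of negative terms totals at most $q/4$. The factor $s/(1+s)$ is at least $1-\eps/K$ in the first class and equals $\theta$ in the second, so $f_i^2$ receives a coefficient of at least $\sigma_i-\eps$. What remains of $q$ is at least $q/2\geq4k\|f_R\|^2$.
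\end{proof}

\begin{prop}\label{prop:rigid}
If $\Phi(x_k,y_k)\leq k$, then $G$ is a $(k,r)$-frame for some $r$, or one of $G,\Gc$ has $k$ dominating vertices.
\end{prop}
\begin{proof}
Write $x=x_k$ and $y=y_k$. By \eqref{eq:small}, $x,y\leq k$, and so $x+y\leq k+\eps$. The eigenvectors of $\lambda_1,\dots,\lambda_{k+1}$ span a space of dimension $k+1$, so:
\begin{itemize}
\item[($\star$)] For every set $S$ of at most $k-1$ vertices, there is $f\neq0$ with $f_S=0$, $f(R)=0$ and $Q_G(f)\leq x\|f\|^2$. The same holds for $\Gc$ and $y$.
\end{itemize}
Define:
$$A:=\{j\in R:\pi_j\leq x+\eps\},\qquad B:=\{i\in Z:\sigma_i\leq y+\eps\}.$$
If $|A|<k$, then ($\star$) with $S=A$ contradicts \eqref{eq:U}. So $|A|\geq k$, and \eqref{eq:V} gives $|B|\geq k$ in the same way. Let $r=\lfloor x+\eps\rfloor$ and $r'=\lfloor y+\eps\rfloor$, and note that $r+r'\leq k$.

\emph{Step 1: We have $r+r'=k$, $x\leq r+2\eps$ and $y\leq r'+2\eps$. Moreover:}
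\begin{itemize}
\item[(a)] \emph{If $r'>0$, then $|A|=k$, and each $a\in A$ has exactly $\pi_a=r$ neighbors in $Z$, all in $B$.}
\item[(b)] \emph{If $r>0$, then $|B|=k$, and each $b\in B$ has exactly $r'$ non-neighbors in $R_0$, all in $A$.}
\end{itemize}

The bounds on $x$ and $y$ follow from $r+r'=k$ and $x+y\leq k+\eps$. Suppose first that $r<k$. On $R_1$ we have $\pi_j=|Z|\geq|B|>r$, so $A\subseteq R_0$. Each vertex of $A$ has at most $r$ neighbors in $Z$, and each vertex of $B$ has at most $r'$ non-neighbors in $R_0$. Counting the pairs between $A$ and $B$ gives $|A||B|\leq r|A|+r'|B|$, so:
$$1\leq\frac r{|B|}+\frac{r'}{|A|}\leq\frac{r+r'}k\leq1.$$
Equality holds throughout, and this proves all the claims.

If instead $r=k$, then $r'=0$ and $y\leq2\eps$. So $\sigma_b<\theta$ on $B$, and every vertex of $B$ is adjacent to all of $R$. Any $a\in A$ now gives $|B|\leq\pi_a\leq k$, which proves (b).

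\emph{Step 2: If $r'>0$, then no vertex of $A$ has a neighbor in $R$.}

Suppose that $a\in A$ is adjacent to $j\in R$. Take $f$ from ($\star$) with $S=A\setminus\{a\}$, and put $N=\|f_{[n]\setminus A}\|^2$. Since $\pi\geq r+1$ on $R\setminus A$, inequality \eqref{eq:U} gives:
$$0\geq Q_G(f)-x\|f\|^2\geq N+\tfrac12(f_a-f_j)^2-3\eps\|f\|^2.$$
But $f_j^2\leq N$, so $\|f\|^2=f_a^2+N\leq2(f_a-f_j)^2+3N$. The right side above is therefore at least $(1/4-3\eps)\|f\|^2>0$, a contradiction.

\emph{Step 3: If $r>0$, then no vertex of $B$ has a non-neighbor in $R_1\cup Z$.}

For $b\in B$ we have $r'\leq\sigma_b\leq r'+3\eps$. So $\sigma_b=r'$, and $b$ has no non-neighbor in $R_1$. On $Z\setminus B$ we have $\sigma>r'$, and hence $\sigma\geq r'+\theta$. Suppose that $b\in B$ has a non-neighbor $i\in Z$. Take $f$ from ($\star$) for $\Gc$ with $S=B\setminus\{b\}$, and put $N=\|f_{[n]\setminus B}\|^2$. As in Step 2, $\|f\|^2\leq2(f_b-f_i)^2+3N$. Then \eqref{eq:V} gives the contradiction:
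$$0\geq\theta N+(f_b-f_i)^2-3\eps\|f\|^2\geq(\theta/3-3\eps)\|f\|^2>0.$$

If $r=0$, Steps 1 and 2 show that $A$ consists of $k$ isolated vertices. If $r'=0$, Steps 1 and 3 show that $B$ consists of $k$ dominating vertices. Otherwise all three steps apply, so $W=[n]\setminus(A\cup B)$ is a module and $G$ is a $(k,r)$-frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Parts {\bf i} and {\bf ii} follow from Proposition~\ref{prop:rigid} and Lemma~\ref{lem:spec}. For {\bf iii}, we have:
$$\mu_k(G)\mu_k(\Gc)=n^2-n\,\Phi(x_k,y_k)-x_ky_k\leq n(n-k).$$
Equality requires both equality in {\bf i} and $x_ky_k=0$. Fans and their complements satisfy both. By Lemma~\ref{lem:spec}, a $(k,r)$-frame satisfies both only if $r\in\{0,k\}$, and then it or its complement is a $k$-fan.
\end{proof}

\section{A family of counterexamples.}\label{sec:counter}

Frames whose sets $A$ and $B$ have one extra vertex show that Theorem~\ref{thm:k} needs $n$ to be of order $k^2$.

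\begin{thm}\label{thm:counter}
If $2k+2\leq n<\lfloor(k+1)^2/4\rfloor$, then some simple graph on $n$ vertices satisfies $\mu_k(G)\mu_k(\Gc)>n(n-k)$. In particular, \eqref{eq:cglw} fails whenever $2\sqrt n\leq k\leq n/2-1$.
\end{thm}
\begin{proof}
Let $r=\lfloor(k+1)/2\rfloor$, and let $G$ be a simple $(k+1,r)$-frame. One is obtained by placing a circulant $r$-regular bipartite graph between $A$ and $B$. The vectors supported on $A$ with sum zero satisfy $Q_G(f)=r\|f\|^2$. Together with $\one$, they span a space of dimension $k+1$ on which $Q_G(f)\leq r\|f\|^2$, so $x_k\leq r$. The same argument in $\Gc$ gives $y_k\leq k+1-r$. Therefore:
$$\mu_k(G)\mu_k(\Gc)\geq(n-k-1+r)(n-r)=n(n-k)+\Big\lfloor\frac{(k+1)^2}4\Big\rfloor-n,$$
and the right side exceeds $n(n-k)$.
\end{proof}

\begin{rem}[to Theorem~\ref{thm:counter}]
For a concrete example, take the path on four vertices. Replace each end by a module of five independent vertices, and each inner vertex by a clique of five vertices. This is a $(10,5)$-frame on $20$ vertices, and $\mu_9(G)\mu_9(\Gc)\geq225>220$.

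Theorems~\ref{thm:k} and~\ref{thm:counter} show that, for large $n$, the least $k$ for which \eqref{eq:cglw} fails is of order $\sqrt n$. They do not determine the constant.
\end{rem}

\end{document}
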